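\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=2pt, topsep=4pt}

\newcommand{\KK}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Roots}{\mathsf{R}}
\newcommand{\Poly}{\mathsf{poly}}
\newcommand{\Su}{\mathcal{S}_u}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\soc}{soc}

\title{Composition factors of Cartan-free modules over Smith algebras
via a greatest common divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

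\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Futorny, Lopes and Mendon\c{c}a which
determines the composition factors, with multiplicities, of a module $A$ over a
Smith algebra that is free of rank one over the Cartan subalgebra. For large $n$,
the socle of $A$ is $x^nA+y^nA$, so it is generated by the greatest common divisor
of two explicit polynomials. The composition multiplicities are orders of vanishing
of this divisor. The argument needs no description of maximal submodules and no
induction along a composition series. The same idea shortens the proof of their
theorem on simple modules of arbitrary rank.
\newline\newline
\textbf{MSC Numbers (2020)}: Primary 16S30, 16S99
\hfill\newline
\textbf{Keywords}: Smith algebra, $U(h)$-free module, socle, composition factor
\end{abstract}

\section{Introduction}

Smith~\cite{Smith} introduced a family of algebras, with generators $x$, $y$ and $h$,
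which resemble $U(\mathfrak{sl}_2)$ but in which the commutator $[y,x]$ may be any
polynomial in $h$. He developed their highest weight theory and found their simple
modules of finite dimension. These algebras and their central quotients are basic
examples of the generalized Weyl algebras of Bavula~\cite{Bavula}.

Modules on which a Cartan subalgebra acts freely were studied for Lie algebras by
Nilsson~\cite{Nilsson} and by Tan and Zhao~\cite{TZ}, and for Smith algebras by
Futorny, Lopes and Mendon\c{c}a~\cite{FLM}. Up to rescaling $x$ and $y$, the rank one
modules over a Smith algebra form a family $A_C(X)$, indexed by a scalar $C$ and a
finite multiset $X$. The main theorem of~\cite{FLM}, the last one in Section~3.4
there, gives the socle of $A_C(X)$ and expresses the multiplicity of every other
composition factor as the minimum of two cardinalities. Its proof classifies the
maximal submodules through chains of roots, encodes the passage to a maximal submodule
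as an exchange operation on multisets, shows that repeated exchanges terminate, and
verifies the formula by induction along them. With related techniques, Lopes and
Nilsson~\cite{LN} obtained a bound on the length and an algorithm for composition
series for generalized Weyl algebras over a principal ideal domain. For
$\mathfrak{sl}_2$, Grantcharov, K\v{r}i\v{z}ka and Mazorchuk~\cite{GKM} described all
simple torsion free modules of rank one by computing socles inside the field of
rational functions.

The polynomial on which our proof rests is known in symbolic summation. It is
Abramov's universal denominator~\cite{Abramov} for a first order difference equation,
which Chen, Paule and Saad~\cite[Theorem~2.1]{CPS} present as the stable value of a
sequence of greatest common divisors. That stabilization is part of
Proposition~\ref{P:socle} below. The last step in the proof of the proposition is a
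module-theoretic form of a divisibility argument used by
Petkov\v{s}ek~\cite{Petkovsek} and in~\cite[Theorem~2.2]{CPS}; a similar argument
occurs in~\cite[Section~3.5]{GKM}.

In this paper, we observe that the universal denominator generates the socle of
$A_C(X)$, and that the multiplicity formula can be read off from it. The operators $x$
and $y$ are nilpotent on every proper quotient of $A=A_C(X)$, which leads to
\[
    \soc(A)=x^nA+y^nA=\gcd(x^n\cdot 1,\ y^n\cdot 1)\,\KK[h]
    \qquad\text{for large $n$.}
\]
This greatest common divisor is then the characteristic polynomial of $h$ on
$A/\soc(A)$, and so it determines the remaining composition factors. In particular,
the minimum in the formula is the usual minimum of exponents in a greatest common
divisor. The main theorem is proved in full as Theorem~\ref{T:main}. Along the way, we
use the same nilpotency to reprove the other theorem of~\cite{FLM}, on exponential
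modules (Theorem~\ref{T:exp}), which is not needed for the main one. Apart from the
definition of the simple highest weight modules, we use no result from the works cited
above.

\paragraph{Notations and conventions.}\hfill

The field $\KK$ is algebraically closed, its characteristic is zero, and
$\N=\ZZ_{\geq 0}$. Our notation mostly follows~\cite{FLM}. The multiset of roots of a
nonzero $f\in\KK[h]$ is $\Roots_f$. For a finite multiset $Z$ of scalars, we put
$\Poly_Z=\prod_{\alpha\in Z}(h-\alpha)$ and write $\underline{Z}$ for its set of
distinct elements. Cardinalities, inclusions and complements of multisets take
multiplicities into account. For a set $\Omega\subseteq\KK$, the multiset
$Z\cap\Omega$ consists of the elements of $Z$ lying in $\Omega$, with their
multiplicities in $Z$.

We write $\alpha\preccurlyeq\beta$ if $\beta-\alpha\in\N$, and $\alpha\prec\beta$ if
$\beta-\alpha\in\ZZ_{\geq1}$. This totally orders each coset of $\ZZ$ in $\KK$. We will
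use the submultisets
\[
    Z_{\prec\beta}=\{\alpha\in Z\mid\alpha\prec\beta\}
    \quad\text{and}\quad
    Z_{\succcurlyeq\beta}=\{\gamma\in Z\mid\beta\preccurlyeq\gamma\}.
\]
The socle $\soc(M)$ is the sum of the simple submodules of $M$. If $M$ has finite
length, then $[M:L]$ is the multiplicity of $L$ as a composition factor of $M$.

\section{The Smith algebra}

Let $u\in\KK[h]$ be nonconstant. The \emph{Smith algebra} $\Su$ has generators
$x,y,h$ and relations
\[
    [h,y]=y,\quad [h,x]=-x\quad\text{and}\quad [y,x]=u(h-1)-u(h).
\]
Its Casimir element $z_u=xy-u(h)=yx-u(h-1)$ is central. We fix $C\in\KK$ throughout,
and say that a module has \emph{central character $C$} if $z_u$ acts on it as $C$. As
operators on such a module,
\begin{equation}\label{E:central}
    xy=u(h)+C\quad\text{and}\quad yx=u(h-1)+C.
\end{equation}

A \emph{highest weight vector} of weight $\lambda$ is a vector $v\neq0$ with
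$hv=\lambda v$ and $yv=0$. In a module with central character $C$, its weight lies in
$\Roots_{u+C}$, because
\begin{equation}\label{E:hw}
    0=xyv=(u(\lambda)+C)v.
\end{equation}
For each $\lambda\in\KK$, the Verma module $\Su/(\Su y+\Su(h-\lambda))$ has a unique
simple quotient $L(\lambda)$, see~\cite{Smith}. Thus $L(\lambda)$ is, up to
isomorphism, the only simple module with a highest weight vector of weight $\lambda$.
The eigenvalues of $h$ on it lie in $\lambda-\N$ and include $\lambda$, so the
$L(\lambda)$ are pairwise non-isomorphic.

The next lemma is standard highest weight theory, implicit in~\cite{Smith}.

\begin{lemma}\label{L:fd}
Let $N$ be a finite-dimensional $\Su$-module with central character $C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{L:fd:a} The operators $x$ and $y$ are nilpotent on $N$.
\item\label{L:fd:b} Every composition factor of $N$ is of the form $L(\beta)$ with
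$\beta\in\Roots_{u+C}$. For each $\beta\in\Roots_{u+C}$, the number $[N:L(\beta)]$ is
the order of vanishing at $\beta$ of the characteristic polynomial of $h$ on $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $x$ and $y$ send the generalized $\lambda$-eigenspace of $h$ into those
for $\lambda-1$ and $\lambda+1$, respectively. There are finitely many eigenvalues,
so~\ref{L:fd:a} follows.

Both numbers in~\ref{L:fd:b} are additive on short exact sequences, so we may take $N$
simple. The kernel of $y$ is nonzero and $h$-stable, hence contains a highest weight
vector $v$, say of weight $\lambda$. Then $N\simeq L(\lambda)$, and
$\lambda\in\Roots_{u+C}$ by~\eqref{E:hw}. Let $j$ be minimal with $x^jv=0$.
By~\eqref{E:central},
\[
    hx^iv=(\lambda-i)x^iv\quad\text{and}\quad
    yx^iv=(u(\lambda-i)+C)x^{i-1}v,\quad\text{for $i\geq1$.}
\]
So $v,xv,\ldots,x^{j-1}v$ are independent and span a submodule, which must be $N$. If
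$\lambda-i\in\Roots_{u+C}$ for some $0<i<j$, then $x^iv,\ldots,x^{j-1}v$ span a proper
nonzero submodule, which is impossible. Hence $\lambda$ is the only eigenvalue of $h$
in $\Roots_{u+C}$, and it has multiplicity one.
\end{proof}

Part~\ref{L:fd:a} already suffices to handle the exponential modules of~\cite{FLM}.

\begin{defn}
Let $w\in\KK[t]$, $\lambda\in\Roots_{u+C}$ and
$X\subseteq\Roots_{u+C}\setminus\{\lambda\}$. Put $Q=\Poly_X$ and define $P\in\KK[h]$ by
$u(h)+C=(h-\lambda)Q(h)P(h+1)$. The \emph{exponential module} $\E(w,C,\lambda,X)$ is
the space $\KK[t]e^w$ with the operators
\[
    h=t\partial+\lambda+1,\quad x=Q(h)\partial\quad\text{and}\quad y=P(h)t,
    \qquad\text{where }\partial=\tfrac{d}{dt}.
\]
\end{defn}

Since $[h,t]=t$, $[h,\partial]=-\partial$ and $\partial t=h-\lambda$, these operators
satisfy~\eqref{E:central} and the relations of $\Su$.

\begin{thm}[{\cite[Theorem~2.5]{FLM}}]\label{T:exp}
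Let $n=\deg w\geq1$. Then $\E=\E(w,C,\lambda,X)$ is free of rank $n$ over $\KK[h]$. If
$X=\Roots_{u+C}\setminus\{\lambda\}$ and $u+C$ has no root in $\lambda+\ZZ_{\geq1}$,
then $\E$ is simple.
\end{thm}
\begin{proof}
We have
\begin{equation}\label{E:h-exp}
    h\cdot t^ie^w=(\lambda+1+i)t^ie^w+t^{i+1}w'e^w,
\end{equation}
so $h$ raises the degree of the coefficient of $e^w$ by exactly $n$. Among the vectors
$h^k\cdot t^ie^w$, with $k\in\N$ and $0\leq i<n$, every degree therefore occurs exactly
once. They form a $\KK$-basis of $\E$, which is the first claim.

If $X=\Roots_{u+C}\setminus\{\lambda\}$, then $y$ acts as a nonzero scalar multiple of
$t$. A nonzero submodule $V$ is then of the form $f\KK[t]e^w$ with $f$ monic, and $\E/V$
is finite dimensional. By Lemma~\ref{L:fd}\ref{L:fd:a}, $f$ divides a power of $t$, say
$f=t^j$. If $j\geq1$, then by~\eqref{E:h-exp} the class of $t^{j-1}e^w$ in $\E/V$ is a
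highest weight vector of weight $\lambda+j$. This gives $\lambda+j\in\Roots_{u+C}$
by~\eqref{E:hw}, against the hypothesis. Thus $V=\E$.
\end{proof}

\section{The $\KK[h]$-free $\Su$-modules of rank one}

In this section we first find the socle of $A_C(X)$ and then apply Lemma~\ref{L:fd} to
the quotient. From now on, $X$ is an arbitrary submultiset of $\Roots_{u+C}$ and
$Y=\Roots_{u+C}\setminus X$.

\begin{defn}[\cite{FLM}]
Put $q=\Poly_X$ and define $p\in\KK[h]$ by $q(h)p(h+1)=u(h)+C$, so that
$\Roots_p=Y+1$. The module $A_C(X)$ is the space $\KK[h]$, on which $h$ acts by
multiplication and
\[
    x\cdot f(h)=q(h)f(h+1),\qquad y\cdot f(h)=p(h)f(h-1).
\]
\end{defn}

These operators also satisfy~\eqref{E:central} and the relations of $\Su$, so $A_C(X)$
has central character $C$. Its submodules are ideals of $\KK[h]$, and hence the nonzero
ones have finite codimension.

\subsection{The socle of $A_C(X)$}

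For $\beta\in\KK$, set
\[
    \varphi_X(\beta)=\min\left\{|Y_{\prec\beta}|,\ |X_{\succcurlyeq\beta}|\right\}.
\]
The restriction of $\varphi_X$ to $\underline{\Roots_{u+C}}$ is the function considered
in~\cite{FLM}. Fix an integer $d\geq1$ which is an upper bound for the integers of the
form $\gamma-\alpha$, with $\gamma\in X$ and $\alpha\in Y$.

\begin{prop}\label{P:socle}
Let $A=A_C(X)$. The product $s_X=\prod_{\beta\in\KK}(h-\beta)^{\varphi_X(\beta)}$ is
finite, and
\begin{equation}\label{E:socle}
    x^nA+y^nA=s_X\KK[h],\quad\text{for all $n\geq d$.}
\end{equation}
This ideal is the smallest nonzero submodule of $A$. In particular, it is simple and
equals $\soc(A)$.
\end{prop}
\begin{proof}
Let $n\geq d$. From
\[
    x^n\cdot f(h)=f(h+n)\prod_{i=0}^{n-1}q(h+i)
    \quad\text{and}\quad
    y^n\cdot f(h)=f(h-n)\prod_{i=0}^{n-1}p(h-i)
\]
we see that $x^nA$ and $y^nA$ are the ideals generated by these two products. Their sum
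is generated by the greatest common divisor of the products, whose order of vanishing
at $\beta$ is
\[
    \min\Bigl\{\,\bigl|\{\alpha\in Y_{\prec\beta}\mid\beta-\alpha\leq n\}\bigr|,\
    \bigl|\{\gamma\in X_{\succcurlyeq\beta}\mid\gamma-\beta<n\}\bigr|\,\Bigr\}.
\]
This number is $\varphi_X(\beta)$. Indeed, both are zero if $Y_{\prec\beta}$ or
$X_{\succcurlyeq\beta}$ is empty. Otherwise the two conditions involving $n$ hold
automatically, since any $\alpha\in Y_{\prec\beta}$ and
$\gamma\in X_{\succcurlyeq\beta}$ satisfy $\alpha\prec\beta\preccurlyeq\gamma$ and
$\gamma-\alpha\leq n$. So the monic greatest common divisor is $s_X$, which
proves~\eqref{E:socle}.

Write $S=s_X\KK[h]$. Using~\eqref{E:socle} for $n=d+1$ and for $n=d$, together
with~\eqref{E:central}, we get
\[
    xS=x^{d+2}A+(u(h)+C)\,y^dA\subseteq S
    \quad\text{and}\quad
    yS=(u(h-1)+C)\,x^dA+y^{d+2}A\subseteq S.
\]
Hence $S$ is a nonzero submodule.

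Finally, let $V$ be any nonzero submodule. As $A/V$ is finite dimensional,
Lemma~\ref{L:fd}\ref{L:fd:a} gives $S=x^nA+y^nA\subseteq V$ for large $n$.
\end{proof}

To name the socle, let $X^\star$ be the submultiset of $\Roots_{u+C}$ formed by taking,
in each coset $\Omega\in\KK/\ZZ$, the $|X\cap\Omega|$ smallest elements of
$\Roots_{u+C}\cap\Omega$. Equivalently, $X^\star$ is the only submultiset
$Z\subseteq\Roots_{u+C}$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{I:count} $|Z\cap\Omega|=|X\cap\Omega|$ for all $\Omega\in\KK/\ZZ$;
\item\label{I:low} $(\Roots_{u+C}\setminus Z)_{\prec\beta}=\emptyset$ for all
$\beta\in Z$.
\end{enumerate}
This agrees with~\cite{FLM}, where $X^\star$ is reached by repeatedly exchanging an
element of the multiset for a smaller element of its complement: such exchanges
preserve~\ref{I:count}, and the process ends when~\ref{I:low} holds. The change of
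generator in the next proof is also the one used in~\cite{FLM}.

\begin{cor}\label{C:star}
We have $\soc(A_C(X))\simeq A_C(X^\star)$.
\end{cor}
\begin{proof}
Put $s=s_X$. Since $s\KK[h]$ contains $x\cdot s$ and $y\cdot s$, the quotients
\[
    \overline q(h)=\frac{q(h)s(h+1)}{s(h)}
    \quad\text{and}\quad
    \overline p(h)=\frac{p(h)s(h-1)}{s(h)}
\]
are polynomials. Moreover, $\overline q$ is monic and
$\overline q(h)\overline p(h+1)=u(h)+C$, so they are the polynomials defining $A_C(Z)$
for $Z=\Roots_{\overline q}$. As $x\cdot(sf)=s\,\overline q\,f(h+1)$ and
$y\cdot(sf)=s\,\overline p\,f(h-1)$, multiplication by $s$ is an isomorphism from
$A_C(Z)$ onto the socle.

The polynomials $s(h)$ and $s(h+1)$ have equally many roots in each coset of $\ZZ$, so
$Z$ satisfies~\ref{I:count}. Since $A_C(Z)$ is simple, Proposition~\ref{P:socle} applied
to $Z$ gives $s_Z=1$, that is, $\varphi_Z=0$. For $\beta\in Z$ we have
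$Z_{\succcurlyeq\beta}\neq\emptyset$, so $\varphi_Z(\beta)=0$ yields~\ref{I:low}. Thus
$Z=X^\star$.
\end{proof}

\subsection{Composition factors of $A_C(X)$}

We can now prove the main theorem. Below, $K_0(\Su)$ is the Grothendieck group of the
category of finitely generated $\Su$-modules.

\begin{thm}[{\cite[Section~3.4]{FLM}}]\label{T:main}
Let $C\in\KK$ and let $X$ be a submultiset of $\Roots_{u+C}$. Then $A_C(X)$ has finite
length. Its composition factors are its simple socle $A_C(X^\star)$, with multiplicity
one, and the modules $L(\beta)$ for $\beta\in\underline{\Roots_{u+C}}$, with multiplicity
$\varphi_X(\beta)$. Those $L(\beta)$ which occur are finite dimensional. In particular,
\[
    [A_C(X)]=[A_C(X^\star)]
    +\sum_{\beta\in\underline{\Roots_{u+C}}}\varphi_X(\beta)[L(\beta)]
    \quad\text{in $K_0(\Su)$.}
\]
\end{thm}
\begin{proof}
By Proposition~\ref{P:socle} and Corollary~\ref{C:star}, the socle is simple and we have
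an exact sequence of $\Su$-modules
\[
    0\longrightarrow A_C(X^\star)\longrightarrow A_C(X)\longrightarrow
    \KK[h]/s_X\KK[h]\longrightarrow0.
\]
The submodule is infinite dimensional and the quotient is finite dimensional. The
characteristic polynomial of $h$ on the quotient is $s_X$, which vanishes to order
$\varphi_X(\beta)$ at $\beta$. Lemma~\ref{L:fd}\ref{L:fd:b} finishes the proof.
\end{proof}

\begin{cor}
The length of $A_C(X)$ is $1+\sum_{\beta\in\underline{\Roots_{u+C}}}\varphi_X(\beta)$.
It equals $1$ exactly when no $\alpha\in Y$ and $\gamma\in X$ satisfy
$\alpha\prec\gamma$.
\end{cor}
\begin{proof}
The length is the sum of the multiplicities. A pair $\alpha\prec\gamma$ as in the
statement gives $\varphi_X(\gamma)\geq1$, and any $\beta$ with $\varphi_X(\beta)\geq1$
gives such a pair.
\end{proof}

\begin{exam}
Take $u(h)+C=h^2(h-2)(h-3)(h-5)$ and $X=\{3,5\}$. Then $Y=\{0,0,2\}$,
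$X^\star=\{0,0\}$ and
\[
    s_X=(h-1)^2(h-2)^2(h-3)^2(h-4)(h-5).
\]
Reading the exponents at the roots $0,2,3,5$ of $u+C$, we find
\[
    [A_C(\{3,5\})]=[A_C(\{0,0\})]+2[L(2)]+2[L(3)]+[L(5)].
\]
The modules $L(2)$, $L(3)$ and $L(5)$ have weights $\{2,1\}$, $\{3\}$ and $\{5,4\}$,
which accounts for all eight roots of $s_X$.
\end{exam}

\end{document}
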